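# A short proof of matching compression under uncertainty, with optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fafianie, Kratsch and Quyen proved that a bipartite graph with $t$ uncertain vertices can be compressed, in randomized polynomial time, to a bipartite graph with $O(t^4)$ vertices. The compression preserves the matching number up to a fixed offset, whichever uncertain vertices are deleted. Their proof rests on the cut-covering lemma of Kratsch and Wahlström. We give a short direct proof using only Kőnig's theorem, one random matrix and a count of unknowns and equations. It yields $2t^2+2t$ vertices, which is optimal up to a constant factor. The same argument improves the cut-covering lemma for general digraphs from cubic to quadratic size.

## 1. The result and previous work

Let $G=(L,R;E)$ be a bipartite graph with $n$ vertices. Let $L_0\subseteq L$ and $R_0\subseteq R$ be its uncertain vertices, which we call *terminals*. Put $T=L_0\cup R_0$ and $t=|T|$. We write $\nu(H)$ for the maximum size of a matching in $H$, and $N(u)$ for the set of neighbours of $u$.

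**Theorem 1.** *A randomized polynomial-time algorithm, given $G$ and $T$, outputs an integer $k\ge 0$ and a bipartite graph $G'$ that contains $T$ and has at most $2t^2+2t$ vertices. With probability at least $1-2^{-n}$,*
$$\nu(G-X)=\nu(G'-X)+k\qquad\text{for all } X\subseteq T .$$

With $O(t^4)$ in place of $2t^2+2t$, this is the main theorem of Fafianie, Kratsch and Quyen [FKQ, Theorem 3].

### Previous results

The proof in [FKQ] invokes the cut-covering lemma [KW]. For a digraph with $t$ terminals, that lemma finds $O(t^3)$ vertices that contain a minimum vertex cut between any two sets of terminals.

- Koana and Kumabe [KK] recently derandomized the lemma, with the same size bound. Their Section 3 also gives a streamlined account of the randomized proof.
- He, Li and Wahlström [HLW] obtained $O(t^2)$ for acyclic digraphs. For general graphs, the best bound I know of is cubic; see [ESW, Table 1].
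- Wahlström [W] notes that the lemma gives $O(t^3)$ vertices for bipartite graphs if one only has to preserve whether $G-X$ has a perfect matching.
- Assadi, Khanna, Li and Tannen [AKLT] give quadratic-size randomized sketches for matching. These are matrices rather than graphs.

### What is new

The known proof has two layers.

1. The cut-covering lemma is proved by representing two gammoids and a uniform matroid, characterizing essential vertices through closest cuts, and computing a representative family in an exterior or tensor product. One vertex is removed, and the computation is repeated.
2. Matching is reduced to cuts by packing augmenting paths, adding auxiliary sources and sinks, keeping spare unmatched neighbours, and rerouting paths through a torso.

The proof in Section 2 replaces both layers. It uses no paths, cuts, representative families or tensor products, and no result of [FKQ] or [KW]. Its new ingredient is Lemma 3, which grows a subspace at each vertex and then counts dimensions.

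To my knowledge, the quadratic bounds in Theorem 1 and Corollary 5 are also new. The algorithm is randomized, as in the original theorem; I do not claim a deterministic version.

Several ingredients are borrowed. The random matrix is that of Edmonds [E]. The vectors $p_v$ below are the usual representation of the dual of a transversal matroid [IP]. Bypassing an edge is the bipartite form of the vertex bypass in [KW]. Preserving one extreme optimum for each query, so that a single marking suffices, appears in [HLW]. The growth of subspaces resembles the Wong sequences of [IKQS].

## 2. Proof of Theorem 1

We use two textbook facts.

- **Kőnig's theorem.** In a bipartite graph $H$, a minimum vertex cover has size $\nu(H)$.
- **The Schwartz–Zippel lemma.** A nonzero polynomial of degree at most $n$ over a finite field $\mathbb F$ vanishes at a uniformly random point with probability at most $n/|\mathbb F|$.

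Fix a field $\mathbb F$ with $2^{3n}\le|\mathbb F|\le 2^{O(n)}$. An explicit choice is $\mathbb F_2[x]/(x^{2r}+x^r+1)$ for a suitable power $r$ of $3$.

Let $A\in\mathbb F^{L\times R}$ have independent uniformly random entries on the edges of $G$, and zeros elsewhere. Viewed as a polynomial in these entries, a square minor of $A$ has one monomial for each perfect matching between its rows and its columns. There are at most $2^n$ minors. Hence, except with probability at most $n2^n/|\mathbb F|\le 2^{-n}$,
$$\operatorname{rank}A[I,J]=\nu(G[I\cup J])\qquad\text{for all } I\subseteq L,\ J\subseteq R. \tag{1}$$
Assume (1) from now on. The remaining three steps are deterministic. For $X\subseteq T$, write $A_X=A[L\setminus X,\,R\setminus X]$.

### Step 1: prune

**Lemma 2.** *In polynomial time we can delete nonterminals, without changing $\nu(G-X)$ for any $X\subseteq T$, so that afterwards a maximum matching $M$ of $G-T$ satisfies $|L|,|R|\le |M|+t$.*

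*Proof.* While some nonterminal row of $A$ is a linear combination of the other nonterminal rows, or the same holds for a column, delete it and its vertex. This preserves (1) and the rank of every $A_X$, so it preserves every $\nu(G-X)$.

At the end the nonterminal rows are independent, so
$$|L|-|L_0|=\operatorname{rank}A[L\setminus L_0,R]\le \operatorname{rank}A_T+|R_0|=|M|+|R_0| .$$
The bound on $|R|$ is symmetric. ∎

### Step 2: mark

**Lemma 3.** *Let $M$ be a matching of $G-T$, and put $a=|L|-|M|$ and $b=|R|-|M|$. In polynomial time we can mark at most $ab$ edges of $M$ so that, for every $X\subseteq T$, some minimum vertex cover of $G-X$ contains exactly one end of each unmarked edge of $M$.*

*Proof.* **Construction.** Let $L_M\subseteq L$ and $R_M\subseteq R$ be the sets of vertices covered by $M$. By (1), the matrix $A[L_M,R]$ has rank $|M|$, so its kernel has dimension $b$. Write a basis of this kernel as the columns of a matrix $P$. For $v\in R$, let $p_v\in\mathbb F^b$ be row $v$ of $P$.

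We maintain a subspace $Q_v\subseteq\mathbb F^b$ for each $v\in R$, starting with $Q_v=\operatorname{span}(p_v)$. At all times we put
$$Q_u=\sum_{v\in N(u)}Q_v\quad\text{for } u\in L_M,\qquad\qquad Q_u=0\quad\text{for } u\in L\setminus L_M .$$
Call a family $f=(f_v)_{v\in R}$ of vectors in $\mathbb F^b$ *admissible* if $f_v=0$ for all $v\notin R_M$, and
$$\sum_{v\in R}A_{uv}f_v\in Q_u\qquad\text{for every } u\in L. \tag{2}$$

> While some admissible $f$ has $f_v\notin Q_v$ for some $v$, replace $Q_v$ by $Q_v+\operatorname{span}(f_v)$. When this stops, mark the edges $uv\in M$ with $Q_u\ne Q_v$.

The admissible families are the solutions of a homogeneous linear system, so in each round it suffices to inspect a basis of solutions. There are at most $b|R|$ enlargements. Thus the running time is polynomial.

**At most $ab$ edges are marked.** The system (2) has $b|M|$ scalar unknowns and $\sum_{u\in L}(b-\dim Q_u)$ scalar equations. Since $|L|=|M|+a$, its solution space has dimension at least $\sum_{u\in L_M}\dim Q_u-ab$.

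When the loop stops, every solution has $f_v\in Q_v$ for all $v$. So the solution space then has dimension at most $\sum_{v\in R_M}\dim Q_v$. Writing edges as $uv$ with $u\in L$ and $v\in R$, we get
$$\sum_{uv\in M}\bigl(\dim Q_u-\dim Q_v\bigr)\le ab .$$
For $uv\in M$ we have $Q_v\subseteq Q_u$. So every term is nonnegative, and each marked edge contributes at least $1$.

**Choice of the cover.** Fix $X\subseteq T$. Let $K\subseteq R\setminus X$ index the columns of $A_X$ that are not in the span of its other columns. Deleting these columns lowers the rank by $|K|$. By (1) and Kőnig's theorem, adding $K$ to a minimum vertex cover of $G-X-K$ therefore gives a minimum vertex cover $C$ of $G-X$. Deleting any vertex of $C$ lowers the matching number, and hence the rank. So $C\cap R=K$.

Put
$$U=L\setminus(C\cup X),\qquad B=K\cup(X\cap R),\qquad W=\operatorname{span}\{p_v: v\in B\}.$$
Then the following hold.

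**(i)** *$N(u)\subseteq B$ for every $u\in U$.* This is because $C$ is a vertex cover of $G-X$.

**(ii)** *The columns of $A[U,K]$ are independent.* The matrix $A_X$ has rank $|C\cap L|+|K|$. Deleting the rows $C\cap L$ leaves rank at least $|K|$, and by (i) what remains is zero outside the columns $K$.

**(iii)** *If $w\in R$ and $p_w\in W$, then $w\in B$.* Suppose $w\notin B$. By the definition of $K$, some $z\in\ker A_X$ has $z_w\neq0$, and this $z$ vanishes on $K$. Extend $z$ by zeros on $X\cap R$. Since $L_M$ avoids $X$, the extended vector lies in $\ker A[L_M,R]$, so $z=Pc$ for some $c\in\mathbb F^b$. The linear functional $p\mapsto p\cdot c$ vanishes on $W$ but not on $p_w$. Hence $p_w\notin W$.

**Invariant: $Q_v\subseteq W$ for every $v\in B$, throughout the loop.** Initially this is the definition of $W$. Suppose it holds at the start of a round, and let $f$ be admissible. We have $f_v=0$ for $v\in X\cap R$, because $M$ avoids $X$. So (i), (2) and the invariant give
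$$\sum_{v\in K}A_{uv}f_v\in Q_u\subseteq W\qquad\text{for every } u\in U .$$
By (ii), $A[U,K]$ has a left inverse. Each $f_v$ with $v\in K$ is therefore a linear combination of these sums, and lies in $W$. Thus $f_v\in W$ for all $v\in B$, and the round preserves the invariant.

**Conclusion.** Let $uv\in M$ be unmarked. It is an edge of $G-X$, so $C$ contains at least one of its ends. Suppose $v\in C$, so that $v\in B$. Every $w\in N(u)$ then satisfies
$$p_w\in Q_w\subseteq Q_u=Q_v\subseteq W,$$
so $w\in B$ by (iii). Thus all neighbours of $u$ in $G-X$ lie in $C$. Since $C$ is minimum, $u\notin C$. ∎

### Step 3: bypass

To *bypass* an edge $uv$ of a bipartite graph, add all edges between $N(u)$ and $N(v)$, and then delete $u$ and $v$. The result is bipartite.

**Lemma 4.** *Let $H'$ be obtained from a bipartite graph $H$ by bypassing $uv$. If a minimum vertex cover $C$ of $H$ contains exactly one of $u$ and $v$, then $C\setminus\{u,v\}$ is a minimum vertex cover of $H'$.*

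*Proof.* Say $u\in C$ and $v\notin C$. Then $N(v)\subseteq C$, so $C\setminus\{u\}$ covers the new edges, and hence all of $H'$.

Conversely, a vertex cover of $H'$ contains all of $N(v)\setminus\{u\}$ or all of $N(u)\setminus\{v\}$, because these sets are completely joined. Adding $u$ in the first case, or $v$ in the second, gives a vertex cover of $H$. So every vertex cover of $H'$ has size at least $|C|-1$. ∎

### Completing the proof

Apply Lemma 2, and then apply Lemma 3 to a maximum matching $M$ of $G-T$. Here $a,b\le t$. Bypass the unmarked edges of $M$ one after another. Let $G'$ be the resulting graph, and let $k\ge0$ be the number of bypassed edges.

The vertices of $G'$ are the ends of marked edges and the vertices missed by $M$, which include $T$. Their number is at most $2ab+a+b\le 2t^2+2t$.

Fix $X\subseteq T$ and take the cover of $G-X$ given by Lemma 3. Bypassing an edge of $M$ commutes with deleting $X$. By Lemma 4, each bypass removes one vertex from the cover and leaves it minimum. The cover still contains exactly one end of each remaining unmarked edge of $M$, so the lemma applies again. Kőnig's theorem now gives $\nu(G'-X)=\nu(G-X)-k$.

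Finally, if (1) fails, the kernel in Step 2 may have dimension greater than $b$. In that case output $k=0$ and the edgeless graph on $T$. The inequality "$\le$" in (1) always holds, so the bounds on time and size hold for every choice of $A$. This proves Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Quadratic cut covering in all digraphs

For vertex sets $Y,Y'$ in a digraph, a *$(Y,Y')$-cut* is a vertex set that meets every directed path from $Y$ to $Y'$. It may intersect $Y\cup Y'$.

**Corollary 5.** *Given a digraph $D$ on vertex set $V$ and sets $S,S'\subseteq V$, one can find in randomized polynomial time a set $Z$, consisting of $S\cup S'$ and at most $|S||S'|$ other vertices, with the following property. With probability at least $1-2^{-|V|}$, the set $Z$ contains a minimum $(Y,Y')$-cut for all $Y\subseteq S$ and $Y'\subseteq S'$.*

The bound in [KW] is $O(|S||S'|r)$, where $r$ is the minimum size of an $(S,S')$-cut.

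*Proof.* We use the standard vertex-splitting construction to build a bipartite graph $G$.

- For each $w\in V$, create $w^+\in L$ and $w^-\in R$, joined by an edge. These edges form $M$.
- For each arc $w\to x$, add the edge $w^+x^-$.
- For each $s\in S$, add a terminal $s^L\in L$ adjacent to $s^-$.
- For each $s\in S'$, add a terminal $s^R\in R$ adjacent to $s^+$.

Apply Lemma 3, with $a=|S|$ and $b=|S'|$. Let $Z$ consist of $S\cup S'$ and all $w$ for which $w^+w^-$ is marked.

Given $Y$ and $Y'$, let $H$ be obtained from $G$ by deleting all terminals except $y^L$ for $y\in Y$ and $y^R$ for $y\in Y'$. Take the minimum vertex cover $C$ of $H$ given by Lemma 3. Let $\Gamma$ consist of those $w\in V$ for which $C$ contains both $w^+$ and $w^-$, or contains a terminal copy of $w$. Then $\Gamma\subseteq Z$ and $|\Gamma|\le|C|-|V|$.

A path $w_1,\dots,w_\ell$ from $Y$ to $Y'$ gives $\ell+1$ disjoint edges $w_1^Lw_1^-,\ w_1^+w_2^-,\ \dots,\ w_\ell^+w_\ell^R$ of $H$. The cover $C$ contains at least $\ell+1$ of their ends, so some $w_i$ lies in $\Gamma$. Thus $\Gamma$ is a cut.

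Let $\Gamma'$ be any $(Y,Y')$-cut, and let $O$ be the set of vertices reachable from $Y\setminus\Gamma'$ in $D-\Gamma'$. Then
$$\{w^-:w\in O\cup\Gamma'\}\cup\{w^+:w\notin O\}$$
is a vertex cover of $H$ of size $|V|+|\Gamma'|$. Hence $|\Gamma|\le|C|-|V|\le|\Gamma'|$. ∎

### The size in Theorem 1 is optimal

The following is the Kratsch–Wahlström lower bound for cuts, as presented in [HLW], translated to matchings.

**Proposition 6.** *For each $m\ge1$ there is an instance with $t=4m$ for which every bipartite graph $G'$ satisfying the identity of Theorem 1 has at least $t^2/16$ vertices.*

*Proof.* Split $L_0$ into pairs $S_1,\dots,S_m$ and $R_0$ into pairs $S'_1,\dots,S'_m$. For all $i,j$, add a new edge $u_{ij}v_{ij}$, join $v_{ij}$ to $S_i$, and join $u_{ij}$ to $S'_j$. For $Y\subseteq T$, put
$$\varphi(Y)=\nu\bigl(G-(T\setminus Y)\bigr)-\nu(G-T).$$
The graph $G'$ must have the same function $\varphi$.

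In either graph, fix a maximum matching $M$ on the nonterminals. By the usual symmetric-difference argument, $\varphi(Y)$ is the maximum number of disjoint $M$-augmenting paths that avoid $T\setminus Y$. In $G$, the augmenting paths are $s\,v_{ij}\,u_{ij}\,s'$ with $s\in S_i$ and $s'\in S'_j$. Hence $\varphi(L_0)=\varphi(R_0)=0$, and $\varphi(\{s,s'\})=1$ for all $s\in L_0$ and $s'\in R_0$. Also,
$$\varphi\Bigl(\bigcup_{i\in I}S_i\cup\bigcup_{j\in J}S'_j\Bigr)=|I||J|\qquad\text{whenever } |I|,|J|\le2. \tag{3}$$

It follows that every augmenting path in $G'$ joins $L_0$ to $R_0$, and that every pair $s\in L_0$, $s'\in R_0$ is joined by one. Such paths have odd length, so $L_0$ and $R_0$ lie on opposite sides of $G'$, say left and right.

Orient the edges of $M$ from right to left, and all other edges of $G'$ from left to right. The augmenting paths become exactly the directed paths from $L_0$ to $R_0$. By (3) and Menger's theorem, a single vertex $c_{ij}$ meets all paths from $S_i$ to $S'_j$. For $|I|,|J|\le2$, the vertices $c_{ij}$ with $(i,j)\in I\times J$ must meet $|I||J|$ disjoint paths, so they are distinct. Hence all $m^2$ vertices $c_{ij}$ are distinct. ∎

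### The other compression theorems of [FKQ]

Theorems 1 and 2 of [FKQ] compress a spanning-tree or matroid-basis instance, with unknown weights on a set $F$, to $F$ and at most $|F|$ other elements. For completeness, here is how both follow from the standard greedy algorithm.

Let the matroid have ground set $E$ and rank function $r$. Sort $E\setminus F$ by weight as $e_1,e_2,\dots$, and put $E_i=\{e_1,\dots,e_{i-1}\}$. For any weights on $F$, the greedy algorithm (with ties respecting this order) takes $e_i$ exactly when it is not spanned by $E_i$ together with the elements of $F$ that precede it.

So the algorithm never takes an $e_i$ that is spanned by $E_i$; delete these elements. It always takes an $e_i$ that is not spanned by $E_i\cup F$; contract these elements, and let $k$ be their total weight. The resulting minor has optimum smaller by exactly $k$. The number of its elements outside $F$ is
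$$r(E\setminus F)-\bigl(r(E)-r(F)\bigr)\le|F|.$$
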